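# Dynamical stabilization of anisotropic dipolar solitons in the full Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations with a few Gaussian wave packets have suggested that a quasi-two-dimensional dipolar soliton can survive at energies above its dissolution threshold. We prove that this happens in the full three-dimensional Gross–Pitaevskii equation, without any ansatz. The result holds for every trap frequency, for scattering lengths close to the upper end of the soliton range. The mean-field energy may be any fixed multiple of the threshold energy, and the soliton neither dissolves nor collapses for a time longer than any power of its width. The criterion for survival is that the in-plane energy, averaged over one trap period, be negative. We show that this quantity is an adiabatic invariant, although the trap oscillation is resonant with in-plane radiation.

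## I. Introduction

The dipolar interaction can bind a Bose–Einstein condensate in two directions when a trap confines it in the third. Tikhonenkov, Malomed and Vardi [1] found such solitons for dipoles lying in the untrapped plane. In the scaled units of Eichler, Main and Wunner [2], the Gross–Pitaevskii equation (GPE) for this geometry is

$$
i\partial_t\psi=\Big[-\Delta_{\mathbf r}+\gamma^2y^2+8\pi a|\psi|^2+\int\frac{1-3\cos^2\vartheta}{|\mathbf r-\mathbf r'|^3}|\psi(\mathbf r')|^2d^3r'\Big]\psi,\qquad\|\psi\|=1. \tag{1}
$$

Here $\gamma$ is the trap frequency, $a$ is the scattering length, and $\vartheta$ is the angle between $\mathbf r-\mathbf r'$ and the $z$ axis.

Energy conservation protects a soliton from dissolving only if its mean-field energy satisfies $E_{\rm mf}<\gamma$, and the ground state lies only slightly below this threshold. The central finding of Ref. [2] is that solitons can persist above it, with the surplus stored in the motion along $y$. For $\gamma=2000$ and $a=0.1$ this was observed up to $E_{\rm mf}=1.2\gamma$, about 40 binding energies above the ground state.

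The evidence consists of finite trajectories of a few coupled Gaussians. Such an ansatz cannot resolve the continuum of in-plane waves, which is resonant with the trap oscillation. Since a small part of the stored energy would suffice to unbind the soliton, the effect might be absent in Eq. (1).

Later studies of these solitons, such as Refs. [3–5], use variational and numerical methods. The rigorous results for related equations that we know of do not settle the question:

- Orbital stability under partial confinement [6] concerns energies near the minimum.
- Dimension reduction and averaging theorems [7–9] cover a bounded number of dispersion times.
- Averaging for all times [10] concerns small solutions that disperse.
- The long-time results of Ref. [11] treat a discrete spectrum, or the motion of a soliton in a weak external potential.

In this article we prove dynamical stabilization for Eq. (1) itself. Let $\kappa$ be the relative distance of $a$ from the upper end of the soliton range, defined in Eq. (5). For small $\kappa$ the soliton has a width of order $\kappa^{-1}$ in trap units. A free packet of that width disperses in a time of order $\kappa^{-2}$. We show that the soliton survives up to time $\kappa^{-p}$ for any prescribed $p$, and that this occurs with $E_{\rm mf}/\gamma$ near any prescribed value greater than 1, once $\kappa$ is small enough.

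Section II introduces the averaged energy and its potential well. Section III proves that the averaged energy is almost conserved. The stabilization theorem and explicit initial states are given in Sec. IV, and the limits of the result are discussed in Sec. V.

## II. The averaged energy

### A. Equation of motion in trap units

Put $\psi(t,\mathbf r)=\gamma^{3/4}e^{-i\gamma t}u(\gamma t,\sqrt\gamma\,\mathbf r)$. From now on $\mathbf x=(x,z)$ is the in-plane position and $\xi$ is the in-plane momentum. The operators $\nabla$, $\Delta$ and the unitary Fourier transform act on $\mathbf x$ only. Equation (1) becomes

$$
i\partial_tu=(-\Delta+A)u+\Phi u,\qquad \Phi=W|u|^2,\qquad A=-\partial_y^2+y^2-1. \tag{2}
$$

The interaction is $W=-\beta+K$, with

$$g=4\pi\sqrt\gamma,\qquad \beta=g\left(\tfrac13-2a\right).$$

The operator $K$ has the bounded symbol $g\xi_z^2/(|\xi|^2+k_y^2)$. At fixed $\xi$ it is therefore the convolution in $y$ with

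$$
\frac g2\,\frac{\xi_z^2}{|\xi|}\,e^{-|\xi||y|}. \tag{3}
$$

The spectrum of $A$ is $\{0,2,4,\dots\}$, so $e^{-itA}$ has period $\pi$. The energy is

$$
E_{\rm mf}=\gamma\big(1+\|\nabla u\|^2+J+V\big),\qquad J=\langle u,Au\rangle,\qquad V=\tfrac12\langle|u|^2,W|u|^2\rangle .
$$

All initial states below are normalized and satisfy $u\in H^1(\mathbb R^3)$ and $|\mathbf r|u\in L^2$. The solution is then unique, conserves norm and energy, and exists as long as its $H^1$ norm stays bounded [12]. In-plane derivatives commute with $A$ and $W$. The usual persistence argument thus shows that additional in-plane Sobolev regularity is retained, continuously in time.

We write $|u|_2$ and $|u|_\infty$ for the $L^2_y$ and $L^\infty_y$ norms, which are functions of $\mathbf x$. The planar density is $\rho=|u|_2^2$. The *averaged energy* is

$$
F(u)=\|\nabla u\|^2-\frac\beta2R(u)+D(\rho), \tag{4}
$$

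where

$$
R(u)=\frac1\pi\int_0^\pi\|e^{-itA}u\|_{L^4}^4\,dt,\qquad D(\rho)=\frac g4\int\frac{\xi_z^2}{|\xi|}|\hat\rho|^2d\xi .
$$

It does not contain the transverse energy $J$.

### B. Potential well for the width

Let $Q$ be the Townes profile, the positive radial solution of $\Delta Q-Q+Q^3=0$ in $H^1(\mathbb R^2)$, and let $N_T=\|Q\|^2\approx11.70$. Define $\kappa$ by $\beta=\sqrt{2\pi}\,(1+\kappa)N_T$, that is,

$$
\kappa=\frac{a_*-a}{1/6-a_*},\qquad a_*=\frac16-\frac{N_T}{4\sqrt{2\pi\gamma}} . \tag{5}
$$

This is the Townes threshold of the planar reduction. It gives $a_*\approx0.141$ for $\gamma=2000$ and $a_*\approx0.158$ for $\gamma=20000$. The single-Gaussian values in Ref. [2] are $0.137$ and $0.157$.

We use two known facts.

**(i)** Fennell's inequality [13] states that for $\zeta\in L^2(\mathbb R)$,
$$\frac1\pi\int_0^\pi\|e^{-itA}\zeta\|_{L^4}^4dt\le(2\pi)^{-1/2}\|\zeta\|^4.$$

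**(ii)** For normalized $f\in H^1(\mathbb R^2)$ one has $\frac{N_T}2\int|f|^4\le\|\nabla f\|^2$. Both sides equal 1 for $f=Q/\sqrt{N_T}$. If both sides tend to 1 along a sequence of nonnegative normalized functions, then suitable translates converge to $Q/\sqrt{N_T}$ in $H^1$ [14].

Set
$$
\rho_L(\mathbf x)=\frac{Q(\mathbf x/L)^2}{N_TL^2},\qquad d=D(\rho_1)>0,\qquad V_{\rm eff}(\ell)=-\frac1{\ell^2}+\frac d{\ell^3}.
$$
A well of this shape also appears in the variational model of Ref. [5]. The next lemma shows that it controls every state with $F<0$, whatever its transverse structure.

**Lemma 1.** *Fix $\gamma$. Let $\|u\|=1$ and $F(u)<0$, and put $\ell=\kappa/\|\nabla u\|$. As $\kappa\to0^+$, uniformly in $u$,*

$$
\ell\ge d-o(1),\qquad F(u)\ge\kappa^3\big[V_{\rm eff}(\ell)-o(1)\big],\qquad \inf_{\mathbf x_0}\|\rho-\rho_{\ell/\kappa}(\cdot-\mathbf x_0)\|_{L^1}=o(1).
$$

*Proof.* Let $L=\ell/\kappa$ and $f(\mathbf x)=L\sqrt{\rho(L\mathbf x)}$. Since $|\nabla\sqrt\rho|\le|\nabla u|_2$, fact (ii) gives $X:=\frac{N_T}2\int f^4\le\|\nabla f\|^2\le1$. Applying (i) at each $\mathbf x$ gives

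$$F(u)\ge[1-(1+\kappa)X]L^{-2}+D(f^2)L^{-3}.$$

As $D\ge0$ and $F<0$, we have $X>1/(1+\kappa)$. By (ii), a translate of $f$ is within $o(1)$ of $Q/\sqrt{N_T}$ in $H^1$. This proves the third claim.

The map $f\mapsto D(f^2)$ is continuous on $H^1$, because
$$\|f_1f_2\|_{\dot H^{1/2}}\lesssim\|\nabla(f_1f_2)\|_{L^{4/3}}\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}.$$
Hence $0>F\ge\kappa^3[-\ell^{-2}+(d-o(1))\ell^{-3}]$, which gives the first two claims. ∎

## III. Adiabatic invariance

The following theorem does not require $a$ to be close to $a_*$.

**Theorem 1.** *Fix $\gamma>0$, $B\ge1$ and an integer $p\ge1$, and let $s=100(p+4)$. There are $C,\varepsilon_0>0$ with the following property. Let $|\beta|\le B$, $0<\varepsilon\le\varepsilon_0$ and $T\le\varepsilon^{-p}$. If a normalized solution of Eq. (2) on $[0,T]$ satisfies*

$$
J(u(0))\le B,\qquad\||\nabla|^su(0)\|\le B\varepsilon^s,\qquad\sup_{[0,T]}\|\nabla u(t)\|\le\varepsilon,
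$$

*then $|F(u(t))-F(u(0))|\le C\varepsilon^{7/2}$ on $[0,T]$.*

The freezing of fast oscillations is a classical idea [15]. The difficulty here is that in-plane waves of momentum $|\xi|\sim1$ oscillate as fast as the trap. We show that they remain almost unpopulated, because a fast wave passes each part of the condensate only once.

The argument adapts Glimm's interaction functional [16], its bilinear counterparts for Schrödinger equations [17], and the induction on momentum used in long-time Strichartz estimates [18]. Throughout this section, constants depend only on $\gamma,B,p$, and $\varepsilon$ is small.

### A. Bounds on the interaction term

Ladyzhenskaya's inequality gives $|V|\lesssim\|u\|\|\nabla u\|^2\|\partial_yu\|\lesssim\varepsilon^2(1+J)^{1/2}$. Energy conservation therefore implies

$$
J(u(t))=J(u(0))+O(\varepsilon^2). \tag{6}
$$

Let $P_{\le N}$ have the symbol $m(\xi/N)$, where $0\le m\le1$ is smooth and radial, $m=1$ for $|\xi|\le1$, and $m=0$ for $|\xi|\ge2$. Put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$, and write $u_{\le N}=P_{\le N}u$ and so on.

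We work under the bootstrap assumption

$$
\||\nabla|^{s-1}u(t)\|\le\varepsilon^{2p+2}\quad\text{on }[0,T]. \tag{7}
$$

It holds strictly at $t=0$ and will be strictly improved in Sec. III C. By continuity it is then no restriction.

Let $|u|_*=|u|_2+|u|_\infty$. Bernstein's inequality, the bound $|f|_\infty^2\le|f|_2|\partial_yf|_2$ and Eq. (6) give $\sup_{\mathbf x}|u_N|_*\lesssim N\|u_N\|^{1/2}$. We sum over dyadic $N$, using $\|u_N\|\lesssim\varepsilon/N$ for $N\le1/4$ and Eq. (7) otherwise. This yields

$$
|u|_*\lesssim\varepsilon^{1/2},\qquad|u_{>N}|_*\lesssim\varepsilon^{p+1}N^{-1/2}\quad(N\ge1/4\text{ dyadic}). \tag{8}
$$

By Eq. (3) and scaling, the kernel of $P_NK$ is bounded by $CN^3\langle N\mathbf x\rangle^{-4}e^{-N|y|/4}$. The sum over dyadic $N\le1$ is thus bounded by $C\varphi(\mathbf x)$, where $\varphi=\langle\mathbf x\rangle^{-3}$. For $N\ge2$, the operator $P_NK$ is uniformly bounded on $L^\infty$ and annihilates $|f_{\le N/8}|^2$ for any $f$. With Eq. (8) we obtain

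$$
\big|W|\tilde u|^2\big|_\infty\lesssim|\tilde u|_\infty^2+\varphi*|\tilde u|_2^2+\varepsilon^{p+1} \tag{9}
$$

for $\tilde u=u$ and for every $\tilde u=u_{\le N}$. In particular, $\|\Phi\|_\infty\lesssim\varepsilon$.

Define the weight $q=|u|_*^2+\varepsilon^{p+1}$, which satisfies $q\lesssim\varepsilon$. For an interval $I\subset[0,T]$ put

$$
[w]_I^2=\sup_{\mathbf h\in\mathbb R^2}\int_I\!\int q(t,\mathbf x+\mathbf h)\,|w(t,\mathbf x)|_2^2\,d\mathbf x\,dt .
$$

Convolution with a finite measure in $\mathbf x$ is bounded in this norm. So is multiplication by a bounded function of $(t,\mathbf x)$. We measure the high momenta by

$$
Z_N(I)=\sup_I\|u_{>N}\|+\big\||u_{>N}|_2\big\|_{L^4(I\times\mathbb R^2)}+[u_{>N}]_I .
$$

Note that $Z_{N'}\lesssim Z_N$ for $N'\ge2N$.

Now let $\tilde u=u_{\le N/8}$. The function $(W|\tilde u|^2)\tilde u$ has momenta below $N$, so

$$
P_{>N}(\Phi u)=P_{>N}\Big[\big(W(|u|^2-|\tilde u|^2)\big)u+\big(W|\tilde u|^2\big)u_{>N/8}\Big].
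$$

We estimate the first term by the $L^2$ boundedness of $W$ and the second by Eq. (9). For every test function $v$, at each time,

$$
|\langle v,P_{>N}(\Phi u)\rangle|\lesssim\alpha_N(t)\Big(\int(\omega_N*q)|v_{>N}|_2^2\,d\mathbf x\Big)^{1/2},\qquad\alpha_N^2=\int(\omega_N*q)|u_{>N/8}|_2^2\,d\mathbf x. \tag{10}
$$

Here $\omega_N$ is a positive, time-independent measure whose mass is bounded uniformly in $N$. In particular, $\|\alpha_N\|_{L^2(I)}\lesssim Z_{N/8}(I)$.

### B. Fast waves crossing the condensate

Let $U(t)=e^{-it(-\Delta+A)}$, and fix $\theta=\varepsilon^{1/(2000p)}$.

**Lemma 2.** *Suppose that $\varepsilon\le M\le\theta$ and $Z_{M/32}(I)\le\theta^{1/2}$. If $\hat f$ is supported in $|\xi|\ge N$ with $N\ge M/\theta$, then $[U(t)f]_I^2\lesssim\theta\|f\|^2$.*

*Proof.* For $|I|\le1$ the claim follows from $q\lesssim\varepsilon$. Otherwise, divide $I$ into cells $I_j$ of length between 1 and 2.

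Put $w=U(t)f$. Translates of $w$ in $t$ and $\mathbf x$ are waves of the same kind, so it suffices to treat $\mathbf h=0$. Splitting $f$ into four orthogonal pieces, we may assume that $\xi\cdot\mathbf e\ge N/2$ on the support of $\hat f$, for a unit vector $\mathbf e$. By density we may also assume that this support is bounded.

*Step 1: decomposition of the weight.* For $t\in I_j$ define

$$\mathcal T[G](t,\mathbf x)=\int_{I_j}|e^{-i(t-t')A}G(t',\mathbf x)|_*\,dt'.$$

The oscillator satisfies the $L^4_tL^\infty_y$ Strichartz estimate on bounded time intervals, by Mehler's formula and Ref. [19]. Hence, for each $\mathbf x$,

$$
\|\mathcal T[G](\cdot,\mathbf x)\|_{L^4(I_j)}\lesssim\int_{I_j}|G(t',\mathbf x)|_2\,dt'. \tag{11}
$$

We have $(i\partial_t-A)u_{\le1}=-\Delta u_{\le1}+P_{\le1}(\Phi u)$. Duhamel's formula, averaged over the initial time in $I_j$, gives

$$|u_{\le1}|_*\le\mathcal T[P_{\le1}u]+\mathcal T[\Delta P_{\le1}u]+\mathcal T[P_{\le1}(\Phi u)].$$

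Insert $u=u_{\le M}+u_{>M}$ on the right, leaving $\Phi$ unchanged. Let $q_1$ be the sum of the squares of the three terms containing $u_{\le M}$, and let $q_2$ be the corresponding sum for $u_{>M}$. By Eq. (8), $q\lesssim q_1+q_2+\varepsilon^{p+1}$.

Equation (11) gives $\|q_2\|_{L^2(I\times\mathbb R^2)}\lesssim Z_M(I)^2\lesssim\theta$. The planar Strichartz estimate $\||w|_2\|_{L^4_{t,\mathbf x}}\lesssim\|f\|$ then shows that $q_2$ contributes $O(\theta\|f\|^2)$. The constant $\varepsilon^{p+1}$ contributes at most $\varepsilon\|f\|^2$.

To treat $q_1$, let $\varphi_\Lambda=\Lambda^2\varphi(\Lambda\,\cdot)$. If $G$ has momenta at most $2\Lambda$, then $G=P_{\le2\Lambda}G$, and so $\mathcal T[G]^2\lesssim\varphi_\Lambda*\mathcal T[G]^2$. Since $\varphi\le M^{-2}\varphi_M$, it follows that

$$
q_1\lesssim\varphi_M*\Theta,\qquad\Theta=\mathcal T[u_{\le M}]^2+\mathcal T[\Delta u_{\le M}]^2+M^{-2}\mathcal T[P_{\le1}(\Phi u_{\le M})]^2 .
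$$

Using Eq. (11), $\|\Phi\|_\infty\lesssim M$ and $\varphi*\varphi_M\lesssim\varphi_M$, we get

$$
\int_{I_j}\Theta\,dt\lesssim\int_{I_j}\varphi_M*|u_{\le M}|_2^2\,dt. \tag{12}
$$

*Step 2: the interaction functional.* Choose a real even Schwartz function $\chi$ with $\int\chi^2=1$ and with $\hat\chi$ supported in $[-1/8,1/8]$. For $r\in\mathbb R$ put $\chi_r(\mathbf x)=M^{1/2}\chi(M(\mathbf x\cdot\mathbf e-r))$. Define the line densities and currents

$$
\begin{aligned}
\mu(t,r)&=\|\chi_rw\|^2,&\nu(t,r)&=2\langle\chi_rw,-i\mathbf e\cdot\nabla(\chi_rw)\rangle,\\
\sigma(t,r)&=\|\chi_ru_{\le M}\|^2,&\tau(t,r)&=2\langle\chi_ru_{\le M},-i\mathbf e\cdot\nabla(\chi_ru_{\le M})\rangle .
\end{aligned}
$$

The momentum supports imply $\nu\ge N\mu/2$ and $|\tau|\le5M\sigma$. The continuity equations are

$$
\partial_t\mu+\partial_r\nu=0,\qquad\partial_t\sigma+\partial_r\tau=S:=2\,\mathrm{Im}\langle\chi_r^2u_{\le M},P_{\le M}(\Phi u)\rangle .
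$$

To bound the source $S$, put $b=\int\chi_r^2\,\mathrm{sgn}\,S(t,r)\,dr$. This is a real function with $|b|\le1$ and momenta at most $M/4$. Since $\langle bu,\Phi u\rangle$ is real,

$$\int|S|\,dr=2\,\mathrm{Im}\langle(P_{\le M}bP_{\le M}-b)u,\Phi u\rangle .$$

The operator in parentheses is self-adjoint and annihilates all momenta below $3M/4$. We may therefore replace $u$ by $u_{>M/4}$ in the first slot and $\Phi u$ by $P_{>M/4}(\Phi u)$ in the second. Equation (10) gives $\|S\|_{L^1(I\times\mathbb R)}\lesssim Z_{M/32}(I)^2\le1$.

The functional $\mathcal G(t)=\iint_{r'<r}\sigma(t,r')\mu(t,r)\,dr'dr$ lies between $0$ and $\|f\|^2$. Since $M/N\le\theta$,

$$
\dot{\mathcal G}\ge\int(\sigma\nu-\tau\mu)\,dr-\|S(t)\|_{L^1}\|f\|^2\ge\frac12\int\sigma\nu\,dr-\|S(t)\|_{L^1}\|f\|^2 .
$$

We integrate over $I$ and apply the result to all translates of $w$. This gives

$$
\sup_{t_1,r_1}\int_I\!\int\sigma(t,r)\,\nu(t+t_1,r+r_1)\,dr\,dt\lesssim\|f\|^2. \tag{13}
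$$

*Step 3: the contribution of $q_1$.* Let $k(r)=M\langle Mr\rangle^{-2}$. The function $\nu$ is nonnegative, and its Fourier transform in $r$ is supported in $[-M/4,M/4]$. Hence $\nu+M^{-1}|\partial_r\nu|\lesssim k*\nu$, and

$$
\sup_{t\in I_j}\mu\le\int_{I_j}(\mu+|\partial_r\nu|)\,dt\lesssim(N^{-1}+M)\int_{I_j}k*\nu\,dt .
$$

Moreover, $(\varphi_M*|w|_2^2)(\mathbf x)\lesssim M(k*\mu)(\mathbf x\cdot\mathbf e)$. The integral of $\varphi_M*|u_{\le M}|_2^2$ over the line $\mathbf x\cdot\mathbf e=r$ is at most $C(k*\sigma)(r)$. Combining these bounds with Eq. (12), we find

$$
\int_{I_j}\!\int q_1|w|_2^2\lesssim\int_{I_j}\!\int\Theta\,(\varphi_M*|w|_2^2)\lesssim M(N^{-1}+M)\int_{I_j}\!\int_{I_j}\!\int\sigma(t,r)\,(k*k*k*\nu)(t',r)\,dr\,dt'dt .
$$

Now sum over $j$. Since $|t-t'|\le2$ and $\|k\|_{L^1}=\pi$, Eq. (13) bounds the sum by $CM(N^{-1}+M)\|f\|^2\lesssim\theta\|f\|^2$. ∎

**Lemma 3.** *Suppose that $\varepsilon\le M\le\theta$ and $Z_{M/32}(I)\le\theta^{1/2}$, and let $t_0$ be the left end of $I$. Then, for all $N\ge M/\theta$,*

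$$
Z_N(I)\le C\|u_{>N}(t_0)\|+\theta^{1/3}Z_{N/8}(I). \tag{14}
$$

*Proof.* Write $u_{>N}(t)=U(t-t_0)u_{>N}(t_0)-iU(t)H(t)$, where
$$H(t)=\int_{t_0}^tU(-t')P_{>N}(\Phi u)\,dt'.$$
The free wave is controlled by Lemma 2 and the Strichartz estimate. By duality, Eq. (10) and Lemma 2 give

$$\|H(t)-H(t')\|\lesssim\theta^{1/2}\|\alpha_N\|_{L^2([t',t])}.$$

We now use the subdivision of Christ and Kiselev [20]. Let $\alpha=\|\alpha_N\|_{L^2(I)}$. By repeated bisection, divide $I$ into $2^n$ intervals that carry equal shares of $\int\alpha_N^2$. Let $H_n$ be the step function that agrees with $H$ at their left ends. Then $H_0=0$ and $\sup_I\|H-H_n\|\lesssim\theta^{1/2}2^{-n/2}\alpha$.

The function $U(H_{n+1}-H_n)$ is a free wave on each of $2^{n+1}$ intervals. Its $L^4$ norm is therefore $O(\theta^{1/2}2^{-n/4}\alpha)$, which is summable in $n$. By Lemma 2, $[U(H_{n+1}-H_n)]_I\lesssim\theta\alpha$.

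For the latter norm we stop at $2^n\sim\varepsilon^{-p}$. There the bounds $q\lesssim1$ and $|I|\le\varepsilon^{-p}$ already give $[U(H-H_n)]_I\lesssim\theta^{1/2}\alpha$.

All three norms of $UH$ are thus $O\big((\theta^{1/2}+\theta|\log\varepsilon|)\alpha\big)$. Since $\alpha\lesssim Z_{N/8}(I)$ and $\theta$ is a positive power of $\varepsilon$, Eq. (14) follows. ∎

### C. Momentum distribution at long times

**Lemma 4.** *For $t\in[0,T]$ and all $N>0$, $\ \|u_{>N}(t)\|\lesssim(\varepsilon^{0.89}/N)^s$.*

*Proof.* Let $n=600p$, so that $\theta^{n/3}=\varepsilon^{1/10}$, and put $N_j=(4\cdot8^n/\theta)^j\varepsilon^{9/10}$. We claim that for $j=0,\dots,12p$,

$$
Z_{N_j}(I)\le\varepsilon^{1/12}\quad\text{whenever }|I|\le\varepsilon^{-j/12}. \tag{15}
$$

For $|I|\le1$ and $N\le1$, the Gagliardo–Nirenberg inequality and $\|\nabla u\|\le\varepsilon$ give $Z_N(I)\lesssim\varepsilon/N$. This proves the case $j=0$.

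Assume Eq. (15) for some $j<12p$, and let $|I|\le\varepsilon^{-(j+1)/12}$. Dividing $I$ into $O(\varepsilon^{-1/12})$ shorter intervals gives $Z_{N_j}(I)\le C\varepsilon^{1/24}\le\theta^{1/2}$. So Lemma 3 applies with $M=32N_j$. We use it at $N=M/\theta,\ 8M/\theta,\dots,8^{n-1}M/\theta=N_{j+1}$. At each of these values $\|u_{>N}(t_0)\|\le\varepsilon/N\le\varepsilon^{1/10}$. Therefore

$$Z_{N_{j+1}}(I)\lesssim\varepsilon^{1/10}+\theta^{n/3}Z_{M/(8\theta)}(I)\lesssim\varepsilon^{1/10},$$

which proves Eq. (15) for $j+1$.

For $j=12p$ we may take $I=[0,T]$. Put $\bar N=\varepsilon^{0.89}$. Since $32N_{12p}/\theta\lesssim\varepsilon^{0.893}$, Eq. (14) holds on $[0,T]$ for every $N\ge\bar N$, and $Z_N\lesssim1$ for $\bar N/8\le N\le\bar N$. The initial state satisfies $\|u_{>N}(0)\|\le B(\bar N/N)^s$. As $8^s\theta^{1/3}\le1/2$, iteration of Eq. (14) gives $Z_N([0,T])\lesssim(\bar N/N)^s$ for $N\ge\bar N$. For $N<\bar N$ the lemma is trivial. ∎

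Lemma 4 gives $\||\nabla|^{s-1}u\|\lesssim\varepsilon^{0.89(s-1)}$. This strictly improves Eq. (7) and closes the bootstrap.

### D. Averaging over the trap period

We complete the proof of Theorem 1 by stroboscopic averaging (compare Ref. [9]).

*Truncation.* Let $N=\varepsilon^{7/8}$, and let $\Pi$ be the orthogonal projection onto $|\xi|\le2N$. Lemma 4 and the choice of $s$ give

$$
\|u-\Pi u\|_{H^2(\mathbb R^2;L^2_y)}\lesssim\varepsilon^{p+4}. \tag{16}
$$

Let $\mathcal B$ be the space of functions $v=\Pi v$ with norm $\|(1+A)^{1/2}v\|$. For a real functional $G$ on $\mathcal B$, define the gradient $G'$ by $dG(v)[w]=2\,\mathrm{Re}\langle G'(v),w\rangle$. The Poisson bracket is $\{G_1,G_2\}=2\,\mathrm{Im}\langle G_1',G_2'\rangle$.

By Eq. (6), the function $v(t)=e^{itA}\Pi u(t)$ is bounded in $\mathcal B$. The functions $\Phi$, $u$ and $\Pi u$ are bounded in $L^\infty$. Equation (16) therefore yields

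$$
i\partial_tv=h_t'(v)+O_{L^2}(\varepsilon^{p+4}),\qquad h_t(v)=\|\nabla v\|^2+V(e^{-itA}v). \tag{17}
$$

*Orders of magnitude.* Say that a polynomial $G$ with $G(0)=0$ has *order $n$* if $G':\mathcal B\to\mathcal B$ is a polynomial of degree at most $2n+1$ whose multilinear coefficients have norm $O(N^{2n})$.

The Hamiltonian $h_t$ has order 1. Indeed, $H^1_y$ is an algebra that acts by multiplication on the form domain of $A$. The operator $W$ is bounded on $L^2_{\mathbf x}H^1_y$. Placing two of the three factors in $L^\infty_{\mathbf x}$ costs $N^2$ by Bernstein's inequality.

Orders add under the bracket, because the symmetry of second derivatives gives
$$\{G_1,G_2\}'=dG_1'[-iG_2']+dG_2'[iG_1'].$$

*An approximate invariant.* Put $\mathcal L_tG=\{G,h_t\}$, $\mathcal U_0=1$ and

$$\mathcal U_n=\int_{0<t_1<\dots<t_n<\pi}\mathcal L_{t_1}\cdots\mathcal L_{t_n}\,dt_1\cdots dt_n .$$

By Eq. (17), $\frac d{dt}G(v)=(\mathcal L_tG)(v)+O(\varepsilon^{p+4})$. Let $G$ have order $j\le p+4$, and let $t$ be a multiple of $\pi$. Repeated integration, together with $N^{2(p+5)}\le\varepsilon^{p+4}$, gives

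$$
G(v(t+\pi))=\sum_{n=0}^{p+4-j}(\mathcal U_nG)(v(t))+O(\varepsilon^{p+4}). \tag{18}
$$

Magnus' theorem [21] is the following identity of formal series. The $n$th term of $\log\sum_n\mathcal U_n$ is a finite linear combination of integrals of nested commutators of $n$ operators $\mathcal L_t$. By the Jacobi identity, this term has the form $\{\cdot,\Omega_n\}$, where $\Omega_n$ has order $n$ and $\Omega_1=\int_0^\pi h_t\,dt$.

The formal sum $\Omega=\sum_n\Omega_n$ satisfies $\{\Omega,\Omega\}=0$, so it is fixed by $\sum_n\mathcal U_n=\exp\{\cdot,\Omega\}$. Order by order, this says that

$$\sum_{j=1}^{l-1}\mathcal U_{l-j}\Omega_j=0\qquad(l\ge2).$$

By Eq. (18), the sum $\Omega_1+\dots+\Omega_{p+4}$ therefore changes by $O(\varepsilon^{p+4})$ per period. Its total change over the complete periods in $[0,T]$ is $O(\varepsilon^4)$. The sum differs from $\Omega_1$ by $O(N^4)$, and $\Omega_1$ varies by $O(N^4)$ within one period. Since $N^4=\varepsilon^{7/2}$,

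$$
\Omega_1(v(t))=\Omega_1(v(0))+O(\varepsilon^{7/2})\quad\text{on }[0,T]. \tag{19}
$$

*Identification with $F$.* If the exponential in Eq. (3) is replaced by 1, then $\Omega_1/\pi$ becomes exactly $F$, because $e^{-itA}$ preserves the planar density. We have $|e^{-|\xi||y-y'|}-1|\lesssim|\xi|\langle y\rangle\langle y'\rangle$. With $v_t=e^{-itA}v$, the error is thus at most

$$
CN^2\sup_t\Big(\int\langle y\rangle\,\|v_t(\cdot,y)\|_{L^4_{\mathbf x}}^2\,dy\Big)^2\lesssim N^4,
$$

by the inequalities of Minkowski and Bernstein.

Finally, $F(v)=F(\Pi u)$, and $F$ is Lipschitz on bounded subsets of $H^2(\mathbb R^2;L^2_y)$. For the term $R$ this follows from fact (i), since $R^{1/4}$ is a norm. Equations (16) and (19) now prove Theorem 1. ∎

## IV. Results for excited solitons

### A. Dynamical stabilization

**Theorem 2.** *Fix $\gamma>0$, $B\ge1$, $\lambda>0$ and an integer $p\ge1$, and let $s=100(p+5)$. For all sufficiently small $\kappa>0$ the following holds. If a normalized initial state satisfies*

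$$
J(u(0))\le B,\qquad\||\nabla|^su(0)\|\le B\kappa^s,\qquad F(u(0))\le-\lambda\kappa^3, \tag{20}
$$

*then the solution of the GPE exists and is uniformly bounded in $H^1$ for $0\le t\le\kappa^{-p}$. At each such time there are a center $\mathbf x_0(t)$ and a scaled width $\ell(t)$ with*

$$
\big\|\rho(t)-\rho_{\ell(t)/\kappa}(\cdot-\mathbf x_0(t))\big\|_{L^1}=o(1),\qquad V_{\rm eff}(\ell(t))\le-\lambda+o(1).
$$

*The errors tend to zero with $\kappa$, uniformly in $t$ and in the initial state.*

Thus all but a vanishing fraction of the atoms remain in a single Townes-shaped soliton. Its width stays, up to $o(1)$, between the turning points of $V_{\rm eff}$ at the level $-\lambda$. In particular,
$$d-o(1)\le\ell(t)\le\lambda^{-1/2}+o(1).$$
No symmetry or product form of the wave function is assumed.

*Proof.* Put $\varepsilon=\max(1,4/d)\,\kappa$. By Lemma 1, $F(u)<0$ implies $\|\nabla u\|\le\varepsilon/2$. This applies at $t=0$.

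Let $T\le\kappa^{-p}$ be such that the solution exists and satisfies $\|\nabla u\|\le\varepsilon$ on $[0,T]$. We apply Theorem 1 with $p+1$ in place of $p$, enlarging $B$ so that $|\beta|\le B$. On $[0,T]$ it gives

$$F(u(t))\le-\lambda\kappa^3+C\kappa^{7/2}<0.$$

Hence $\|\nabla u\|\le\varepsilon/2$ on this interval, and the $H^1$ norm is bounded by Eq. (6). By continuity and the continuation criterion, we may take $T=\kappa^{-p}$. The remaining statements follow from Lemma 1. ∎

### B. Accessible energies

We now show that the conditions (20) can be met far above the threshold. Take

$$u(0)=\sqrt{\rho_L(\mathbf x)}\,\zeta(y),\qquad\|\zeta\|=1,$$

with $\langle\zeta,A\zeta\rangle$ bounded. Then, exactly,

$$
F=\frac{1-(1+\kappa)c(\zeta)}{L^2}+\frac d{L^3},\qquad c(\zeta)=\frac{\sqrt{2\pi}}\pi\int_0^\pi\|e^{-itA}\zeta\|_{L^4}^4\,dt .
$$

Suppose that

$$
(1+\kappa)\,c(\zeta)\ge1+\delta\kappa \tag{21}
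$$

for a fixed $\delta>0$. The choice $L=3d/(2\delta\kappa)$ gives $F\le-4\delta^3\kappa^3/(27d^2)$. Since $Q$ is a Schwartz function, all three conditions (20) hold with constants independent of $\kappa$. The energy of this state is

$$E_{\rm mf}=\gamma\big[1+\langle\zeta,A\zeta\rangle+O(\kappa^2)\big].$$

For comparison, let $\zeta$ be the oscillator ground state $\zeta_0$. Then $c=1$ and $E_{\rm mf}/\gamma=1+F+O(\kappa^4)$. The binding energy of the unexcited soliton in this family is thus $4\gamma\kappa^3/(27d^2)$ to leading order.

**Breathing Gaussians.** These are the excitations considered in Ref. [2]. Let $\zeta$ be a centered Gaussian with $\langle\zeta,A\zeta\rangle=\eta-1$. Under $e^{-itA}$ its squared width, relative to that of $\zeta_0$, is $\eta+\sqrt{\eta^2-1}\cos(4t+\mathrm{const})$. Therefore

$$
c(\zeta)=\frac1\pi\int_0^\pi\frac{d\phi}{(\eta+\sqrt{\eta^2-1}\cos\phi)^{1/2}}=1-\frac{\eta-1}8+O\big((\eta-1)^2\big).
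$$

Condition (21) holds for $\eta=1+b_0\kappa$ with any fixed $0<b_0<8$. Such breathing solitons survive at

$$E_{\rm mf}=\gamma\,[1+b_0\kappa+O(\kappa^2)].$$

Their excess energy is larger than the binding energy by a factor of order $\kappa^{-2}$, which is unbounded.

The initial population of the lowest trap level is $1-b_0\kappa/4+O(\kappa^2)$. For $4<b_0<8$ this is below the critical value $1/(1+\kappa)$, so the excited atoms are needed for the binding.

**Arbitrarily high energies.** The time average of $e^{-itA}\zeta$ is $\langle\zeta_0,\zeta\rangle\zeta_0$. Jensen's inequality therefore gives $c(\zeta)\ge|\langle\zeta_0,\zeta\rangle|^4$. Hence Eq. (21) holds with $\delta=1/4$ whenever $\kappa\le1/2$ and at most a fraction $\kappa/4$ of the atoms is excited. This is true for any distribution of these atoms over the trap levels.

Given $J_0>0$, take for example

$$\zeta=\sqrt{1-\kappa/4}\;\zeta_0+\sqrt{\kappa/4}\;\zeta_n,$$

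where $\zeta_n$ is the $n$th oscillator state and $n$ is an even integer nearest to $2J_0/\kappa$. Then $\langle\zeta,A\zeta\rangle=J_0+O(\kappa)$, and we obtain the following.

**Corollary.** *Fix $\gamma>0$, $J_0>0$ and $p$. For all sufficiently small $\kappa>0$, Eq. (1) has solutions with $E_{\rm mf}=\gamma[1+J_0+O(\kappa)]$ that remain solitons, in the sense of Theorem 2, up to the time $\kappa^{-p}/\gamma$.*

Both families of states are even in $x$, $y$ and $z$. Their surplus energy is therefore internal, and none of it is due to motion of the center of mass.

## V. Conclusion and outlook

The dynamical stabilization reported in Ref. [2] is a property of the full GPE. Near the upper critical scattering length, the survival of a soliton is ensured by a negative averaged energy $F$, even when $E_{\rm mf}$ is many times the threshold. This holds at every trap frequency and for times beyond every power of the width.

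The result has three limitations. First, the admissible size of $\kappa$ depends on $\gamma$, $p$ and the bounds in Eq. (20), and we have not evaluated it. The point $\gamma=2000$, $a=0.1$ simulated in Ref. [2] has $\kappa\approx1.6$ and is not covered. Second, Theorem 2 does not follow the remaining $o(1)$ fraction of the atoms, which may leave the soliton and carry energy away. Third, it is a statement about mean-field dynamics over long but finite times, and it does not describe a thermal cloud.

It remains open whether the solitons survive forever, and whether a similar theorem holds for tightly bound solitons whose width is comparable to the trap length.
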